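\documentclass[preprint,amsmath,amssymb,pre]{revtex4-1}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Universal density tails and ratchet current in locally disordered driven lattices.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A disordered domain in a shaken Hamiltonian lattice converts chaotic particles into ballistic ones, which produces rising density tails and an enhanced current. The existing model of these effects takes its rates and velocities from simulations. We calculate them from the Hamiltonian for a long domain of half width $X_D$. We prove that fast particles diffuse in velocity with a coefficient proportional to $|v-v_s|^{-5}$, where $v_s=\av{\dot d\,\ddot d^{\,2}}/\av{\ddot d^{\,2}}$ depends only on the driving law $d(t)$, and we obtain the conversion flux of a typical disorder sample. Assuming that slow particles lose their memory, we then solve the escape problem. The density tail rises as $x^4$ and is cut off at a velocity proportional to $X_D^{1/8}$. The current tends to $v_s$ for global disorder and to $3.67\,v_s$ for particles released at the center of a finite domain, whatever the lattice potential and the disorder strength. For the published driving parameters this gives $2.3$, where the published simulation found about $2.5$.
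\end{abstract}

\maketitle

\section{Introduction}

Periodically shaken lattices can transport particles without a mean force \cite{flach,denisov}. In the Hamiltonian case slow particles fill a chaotic layer, and their current follows from a sum rule over the regular structures that border it \cite{schanz}. Impurities connect these components of phase space. Wulf, Liebchen and Schmelcher found that a finite disordered domain collects particles on regular orbits, and that global disorder slowly broadens the velocity distribution \cite{wulf14}.

The closest work to ours is that of Wulf, Okupnik and Schmelcher \cite{wulf16}. They observed density tails that increase with distance, and a current about three times that of the clean lattice. Their model gives each regular structure a conversion rate and one velocity, both extracted from the simulation, and uses a fitted Gaussian for the unconverted particles. Their extended sum rule contains the final populations of the structures, which it leaves undetermined. We know of no later theory that predicts these quantities or their dependence on the size of the domain.

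Velocity growth in time dependent random media is known as stochastic acceleration \cite{golubovic,aguer}, with rigorous results in high dimensions \cite{dolgopyat,soret}. Aguer \textit{et al.} obtained the law $v^2\sim t^{2/5}$ from a random walk with an independent driving phase at each scatterer \cite{aguer}. In one dimension they require the area under a scatterer to vary in time, and they note that the exponents change otherwise. Rigid shaking is such an excluded case, and all its scatterers share one phase. Diffusion limits for random cylinder maps were proved in \cite{castejon} away from resonances, whereas here the phase advance per cell tends to zero.

We develop a theory for long domains that needs no input from simulations. It has two parts. The kinetic equation for fast particles, and the conversion flux for a given population of slow particles, are proved for the Hamiltonian dynamics. The closed formulas for the density, the conversion time and the current of a released ensemble need one more ingredient, a loss of memory at low velocity. We state this assumption in Sec.\,\ref{S3} and do not prove it.

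Section \ref{S1} defines the system and Sec.\,\ref{S2} treats the flights of fast particles. The density is calculated in Sec.\,\ref{S3} and the current in Sec.\,\ref{S4}. Section \ref{S5} gives our conclusions.

\section{The shaken lattice with impurities.}
\label{S1}

Particles of unit mass move according to
\begin{equation}
H=\frac{p^2}{2}+W(x-d(t)),\qquad W(y)=V_L(y)+\sum_{|n|\le N_D}\chi_n\,U(y-nL).
\end{equation}
The lattice potential $V_L$ is smooth and has period $L$. The driving law $d$ is a nonconstant trigonometric polynomial of period $T$. The $\chi_n$ are independent, equal to one with probability $q\in(0,1)$ and zero otherwise. The impurity profile $U$ is smooth, has area $\Omega=\int U\,dy\neq0$ and is supported in one cell. This is the system of \cite{wulf16}, except that the Gaussian impurities used there must be cut off so that they do not overlap. The disorder need not be weak. Local disorder means that $X_D=N_DL$ is finite, and global disorder that it is infinite.

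We write $\E$ for the disorder average and $\av{\cdot}$ for the average over a period. A constant is subtracted from $W$ so that $\E\int W\,dy=0$ over a disordered cell. The results depend on the system only through
\begin{equation}
\kappa=\frac{q(1-q)\Omega^2}{L}\av{\ddot d^{\,2}},\qquad
v_s=\frac{\av{\dot d\,\ddot d^{\,2}}}{\av{\ddot d^{\,2}}},\qquad
v_*=(32\kappa X_D)^{1/8}.
\label{eq:par}
\end{equation}
The limit $X_D\to\infty$ is taken with all other parameters fixed.

\section{Fast flights and their kinetic equation.}
\label{S2}

Let $v$ be the particle velocity with its small oscillations removed, as defined below. Fix a large constant $v_c$, well beyond the chaotic layer. We call a crossing of a cell boundary \textit{fast} if $|v|>v_c$ and \textit{slow} otherwise. In the globally disordered lattice, let $\ell$ and $\tau$ be the distance and the time from a fast crossing to the next slow one.

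We will prove that $(\ell,\tau)$ is distributed asymptotically as for the diffusion with generator
\begin{equation}
\mathcal K=\partial_t+v\,\partial_y+\tfrac12\partial_vD(v)\partial_v,\qquad D(v)=\frac{\kappa}{|v-v_s|^{5}}.
\label{eq:K}
\end{equation}
Precisely, let $\varphi$ be the bounded solution of
\begin{equation}
\tfrac12(D\varphi')'=(k|v|+s)\varphi,\qquad \varphi(\pm v_c)=1 ,
\label{eq:phi}
\end{equation}
where either $k,s\ge0$, or $k$ is imaginary and $s=0$. Put $V=\min(|k|^{-1/8},s^{-1/7})$. Then for large $V$, uniformly in the initial velocity $v$ and the initial phase,
\begin{equation}
\E\,e^{-k\ell-s\tau}=\varphi(v)+O(v^4/V^6).
\label{eq:main}
\end{equation}
For $v\sim V$ the error is $O(V^{-2})$, so the effect of $v_s$, which is of order $V^{-1}$, is resolved. The proof uses corrected test functions \cite{psv} and the Hamiltonian relation between drift and diffusion \cite{ll}. Reflection changes the signs of both $v$ and $v_s$, so it suffices to treat $v>0$.

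We begin with the passage through one cell. With $y=x-d(t)$, $h=\dot y^2/2+W$ and $w=\sqrt{2h}$, a fast particle obeys
\begin{equation}
\frac{dh}{dy}=-\ddot d(t),\qquad \frac{dt}{dy}=\frac{1}{\sqrt{w^2-2W(y)}}.
\label{eq:eom}
\end{equation}
It does not turn around and meets a new $\chi_n$ in each cell, so its states at the cell boundaries form a Markov chain. Written for $1/w$ and $t$, these equations are smooth down to $1/w=0$. All increments $\Delta$ over a cell therefore have expansions in $1/w$ with smooth periodic coefficients. In particular $\Delta t=L/w+O(w^{-3})$ and
\begin{equation}
\Delta(w+\dot d)=\int_0^L\ddot d\,\Big[\frac1{\sqrt{w^2-2W}}-\frac1w\Big]dy
=\frac1{w^3}\int_0^L\ddot d\Big(t+\frac yw\Big)W(y)\,dy+O(w^{-5}).
\label{eq:kick}
\end{equation}
The mean of this increment is $O(w^{-4})$. If it contains a term $w^{-p}r(t)$, we add $w^{1-p}g(t)$ to the variable, with $L\dot g=\av r-r$. This replaces $r$ by $\av r$ and otherwise changes only higher orders. Doing so for $p=4,\dots,8$ defines $v=w+\dot d+O(w^{-3})$, with
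\begin{equation}
\E\Delta v=b(v)+O(v^{-9}),\qquad b(v)=\sum_{p=4}^8b_pv^{-p},
\end{equation}
for some constants $b_p$. An impurity changes the outgoing $t$ by $O(w^{-3})$ and the outgoing $w$ by $O(w^{-4})$, so it changes the added terms only by $O(w^{-6})$. With $\Omega_1=\int yU\,dy$, Eq.\,(\ref{eq:kick}) then gives
\begin{equation}
a\equiv\E(\Delta v)^2=q(1-q)\Big[\frac{\Omega^2\ddot d^{\,2}}{w^6}+\frac{2\Omega\Omega_1\ddot d\,\dddot d}{w^7}\Big]+O(w^{-8}).
\end{equation}
Insert $w=v-\dot d+O(v^{-3})$ and average over the phase at fixed $v$. Since $\av{\ddot d\,\dddot d}=0$,
\begin{equation}
\frac{\av{aw}}{L}=\frac{\kappa}{v^5}\Big(1+\frac{5v_s}{v}\Big)+O(v^{-7})=D(v)+O(v^{-7}).
\end{equation}

Next take a function $F(v,y,t)$ that satisfies $|\partial_v^i\partial_y^j\partial_t^lF|\le Mv^{-i-8j-7l}$ for $1\le i+j+l\le3$ near the current state. Taylor expansion yields
\begin{equation}
\E\Delta F=bF_v+LF_y+\frac LwS+O(Mv^{-10}),\qquad S=F_t+\frac{aw}{2L}F_{vv}.
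\end{equation}
Hold $v$ and the derivatives of $F$ fixed and put $w=v-\dot d$. Then $S-(w/v)\av S$ has zero phase average. Let $-F_1$ be its primitive with respect to the phase, and set $\tilde F=F+F_1-(L/2v)\dot F_1$, where the dot acts on the phase only. The last term cancels the second order of the phase increment of $F_1$. The two corrections thus have the increment $-(L/w)S+(L/v)\av S+O(Mv^{-10})$. Hence $\tilde F=F+O(Mv^{-7})$ and
\begin{equation}
\E\Delta\tilde F=bF_v+\frac Lv\Big[F_t+vF_y+\frac D2F_{vv}\Big]+O(Mv^{-10}).
\label{eq:pre}
\end{equation}

The drift $b$ is fixed by Liouville's theorem. The flow (\ref{eq:eom}) preserves $dh\,dt$, and it carries no net area across a circle of constant $h$ because $\av{\ddot d}=0$. Take $F=\psi(v/V)$, where $\psi'$ has compact support in $(0,\infty)$. Then $\int\Delta\tilde F\,dh\,dt=0$ for either value of $\chi_n$. Integration over the phase turns $dh\,dt$ into $Tv[1+O(v^{-4})]dv$. So Eq.\,(\ref{eq:pre}) and an integration by parts give
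\begin{equation}
\int\Big[vb-\frac L2D'\Big]F_v\,[1+O(v^{-4})]\,dv=O(V^{-8}).
\end{equation}
The coefficient $b_p$ enters at order $V^{1-p}$, and $\psi'$ is arbitrary. Comparing successive orders gives $b_4=b_5=b_6=0$ and then $vb=LD'/2+O(v^{-8})$. We arrive at
\begin{equation}
\E\Delta\tilde F=\frac Lv\,\mathcal KF+O(Mv^{-10}).
\label{eq:step}
\end{equation}

For $F=v^4$ this reads $\E\Delta\tilde F=-4L\kappa v^{-4}[1+O(1/v)]$. If $v_c$ is large, $\tilde F$ is therefore a positive supermartingale, and the sum over the cells of a flight obeys
\begin{equation}
\E\sum_nv_n^{-4}=O(v^4).
\label{eq:sum}
\end{equation}
A positive supermartingale is almost surely bounded, so the flight ends after finitely many cells.

Now take $F=e^{-ky-st}\varphi(v)$, with $y$ and $t$ counted from the start, so that $\mathcal KF=0$. As a transform of the stopped diffusion, $\varphi$ satisfies $|\varphi|\le1$. By the WKB estimate it decays faster than any power of $v/V$. Equation (\ref{eq:phi}) gives $D\varphi'=-2\int_v^\infty(kv+s)\varphi\,dv=O(V^{-6})$. Differentiating this identity shows that we may take $M=O(v^6/V^6)$. The error per cell in Eq.\,(\ref{eq:step}) is thus $O(V^{-6}v_n^{-4})$. At the end of the flight $\tilde F=e^{-k\ell-s\tau}+O(V^{-6})$. Summing the errors with Eq.\,(\ref{eq:sum}) proves Eq.\,(\ref{eq:main}).

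We need four complements to this result.

(i) It also holds for flights followed backward in time. Time reversal changes the signs of $v$ and $v_s$, up to $O(v^{-3})$ in the definition of $v$. The proof used only that flights stop at the speed $v_c+O(1)$.

(ii) A very fast particle rarely stops early. By Eq.\,(\ref{eq:step}) with a bounded test function, it leaves a velocity window of width proportional to $v$ within $N$ cells with probability $O(Nv^{-8}+v^{-7})$. To stop, it must pass any fixed number of such windows in turn. For any $\eta>0$, speeds above $V^{1+\eta}$ therefore contribute less than any power of $1/V$ to flights with $\ell\lesssim V^8$ or $\tau\lesssim V^7$.

(iii) The distribution function of $\ell$ differs from that of the diffusion by $O(v^{-8/7})$, uniformly. Indeed, the latter has a density bounded by $\int|\varphi|\,|dk|=O(v^{-8})$. Esseen's smoothing inequality \cite{feller} with cutoff $k_0$ and Eq.\,(\ref{eq:main}) bound the difference by $O(v^4k_0^{3/4}+v^{-8}k_0^{-1})$. We choose $k_0=v^{-48/7}$.

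(iv) The disorder average can be dropped. Average $e^{-k\ell-s\tau}$, with $k>0$, over initial states uniform in $(h,t)$ with $z_1<v/V<z_2$. We claim that the variance of this average over disorder samples tends to zero. Start two particles independently in the same sample. Their stopped functions $\tilde F$ are martingales up to $o(1)$, so the variance is
\begin{equation}
q(1-q)\Omega^2\,\E\sum_n\frac{F_v^{(1)}F_v^{(2)}}{v_1^3v_2^3}\,\ddot d(t_1)\,\ddot d(t_2)+o(1).
\end{equation}
Cells with $y>V^8/\eta$, or with either speed outside $[\eta V,V/\eta]$, contribute an amount that vanishes with $\eta$. This follows from the Cauchy--Schwarz inequality, Eq.\,(\ref{eq:sum}) and the bounds on $F$. There remain $O(V^8)$ terms of size $O(V^{-8})$, which we group into blocks of $V^{3/2}$ cells. Within a block the prefactor is asymptotically constant and $t_i=\mathrm{const}+y/v_i+o(1)$. The product $\ddot d(t_1)\ddot d(t_2)$ then averages to $o(1)$, unless $v_1/v_2$ lies within $\eta'$ of one of the finitely many ratios of harmonics of $d$. That event has probability $O(\eta')$, because area preservation keeps the joint density of the two states below its initial value. Letting $V\to\infty$, then $\eta'\to0$ and then $\eta\to0$ proves the claim.

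\section{Density evolution.}
\label{S3}

The natural units of length, velocity and time are $X_D$, $v_*$ and $X_D/v_*$. In these units $\kappa=1/32$, and $v_s$ becomes the small parameter $\epsilon=v_s/v_*$. At $\epsilon=0$ the variable $u=(v/v_*)^8$ has the generator $u\partial_u^2+\frac14\partial_u$ per unit length, so $2u$ is a squared Bessel process of dimension $1/2$. The solution of Eq.\,(\ref{eq:phi}) at $s=0$ and the corresponding density of $\ell$ are
\begin{equation}
\varphi_0=\frac{2(ku)^{3/8}}{\Gamma(\frac34)}K_{3/4}(2\sqrt{ku}),\qquad
g_u(\ell)=\frac{u^{3/4}e^{-u/\ell}}{\Gamma(\frac34)\,\ell^{7/4}}.
\label{eq:g}
\end{equation}

We first treat the problem that the model of \cite{wulf16} addresses: to find the tails from the population inside the domain. Let the phase space density at slow crossings be a bounded function $c(x,t)$, continuous on the natural scales, and let no fast particles enter from outside. By Liouville's theorem, the density at a fast crossing equals $c$ at the preceding slow crossing. It vanishes if the backward orbit leaves the domain first. By Eq.\,(\ref{eq:main}), (i), (iv) and the continuity theorem for Laplace transforms, the coarse grained density at the right edge converges in probability to
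\begin{equation}
f(v,t)=\E_v\big[c(X_D-\ell,t-\tau);\ \ell<2X_D\big],
\label{eq:f}
\end{equation}
where the expectation now refers to the diffusion.

Outside the domain the motion obeys $\ddot y+V_L'(y)=-\ddot d$. For a smooth periodic potential and a periodic force of zero mean, the invariant tori fill a fraction of phase space that tends to one at high speed \cite{levi}. An escaped particle is confined between these tori and keeps its velocity up to $o(1)$. The tail of the spatial density is therefore
\begin{equation}
\rho^{LD}(x,t)=\int_0^\infty f\Big(v,\,t-\frac{x-X_D}{v}\Big)dv,\qquad x>X_D .
\label{eq:tail}
\end{equation}
For constant $c$, Eq.\,(\ref{eq:g}) gives the conversion flux through each edge,
\begin{equation}
\frac{d\Phi}{dv}=c\,v\,\frac{\Gamma(\frac34,\,v^8/2v_*^8)}{\Gamma(\frac34)},\qquad
\Phi=\frac{c\,v_*^2}{2^{3/4}\,\Gamma(\frac34)}\propto X_D^{1/4},
\label{eq:flux}
\end{equation}
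with the upper incomplete Gamma function. The integration over large $v$ is justified by (ii). The flux into all ballistic islands of the chaotic layer is at most $O(cv_c^2)$, so their share vanishes for long domains. Equations (\ref{eq:f})--(\ref{eq:flux}) replace the measured rates and velocities of \cite{wulf16}, and they assume nothing about the chaotic dynamics.

For an ensemble released at $x_0=\xi X_D$, the population $c$ is itself unknown. Call the motion between two consecutive slow crossings a \textit{step}. We close the problem with the following assumption, on which all remaining results rest.
\begin{quote}
\textit{Successive steps are independent. Each is launched according to the Liouville flux of slow crossings into a fresh disorder sample.}
\end{quote}
It is motivated by the uniform filling of the slow phase space seen in \cite{wulf14,wulf16}. It disregards permanently trapped particles and correlations from repeated visits to the same impurities.

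The law of a single step follows from Sec.\,\ref{S2}. A step of length $nL$ contains $n-1$ fast crossings. Given the state at one of them, the backward and forward lengths $\ell'$ and $\ell''$ are independent, since they involve different cells. The probability that a step goes to the right and is longer than $\ell\ge L$ is thus
\begin{equation}
\Lambda_+(\ell)\propto\int_{v>v_c}dh\,dt\ \E\Big[\frac{1}{\ell'+\ell''-L};\ \ell'+\ell''>\ell\Big].
\end{equation}
The function inside the bracket has total variation $O(1/\ell)$. By (ii) and (iii), replacing both lengths by those of the diffusion causes a relative error $O(\ell^{-1/7+\eta})=o(\ell^{-1/8})$.

We now use natural units. For the diffusion, the length-weighted step distribution has the Laplace transform $\int v\varphi^2dv$. This is the derivative with respect to $k$ of
\begin{equation}
\Psi(k)=\min_{\varphi(0)=1}\int_0^\infty\Big[\frac{\varphi'^2}{64z^5}+k(z+\epsilon)\varphi^2\Big]dz,\qquad z=v-\epsilon .
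\end{equation}
Hence $\Psi\propto k\int e^{-k\ell}\Lambda_+d\ell$. Moving the lower limit from $v_c$ to $z=0$ has cost a relative error $O(v_*^{-2})$. By stationarity of the minimum and the Mellin integrals of $K_{3/4}$ and $K_{3/4}^2$ \cite{watson}, we have to first order
\begin{equation}
\Psi=k\!\int\! z\varphi_0\,dz+\epsilon k\!\int\!\varphi_0^2\,dz
=\frac{\Gamma(\frac14)k^{3/4}+\epsilon\beta\,\Gamma(\frac18)k^{7/8}}{8\Gamma(\frac34)},\qquad
\beta=\frac{\Gamma(\frac78)^2\,\Gamma(\frac{13}8)}{\Gamma(\frac34)\Gamma(\frac74)}\approx0.945 .
\end{equation}
The expansion of the solution of Eq.\,(\ref{eq:phi}) holds throughout $|\arg k|\le3\pi/4$, so it can be inverted term by term. After normalization,
\begin{equation}
\Lambda_\pm(\ell)=\ell^{-3/4}\pm\epsilon\beta\,\ell^{-7/8}+o(1/v_*).
\label{eq:Lambda}
\end{equation}
Moreover $\Lambda_\pm-\ell^{-3/4}=O(\ell^{-7/8}/v_*)$ for all $\ell>0$, this bound being trivial on the scale of a cell.

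The walk therefore converges to the symmetric stable process of index $3/4$ \cite{skorokhod}. Started at $\xi\in(-1,1)$, this process leaves the interval by jumping to $1+r$ with the density \cite{bgr}
\begin{equation}
P_\xi(r)=\frac{\sin(3\pi/8)}{\pi}\Big[\frac{1-\xi^2}{r(r+2)}\Big]^{3/8}\frac1{r+1-\xi}.
\label{eq:P}
\end{equation}
The link between Bessel and stable processes is due to \cite{molchanov}, and exit velocities for a related family of diffusions were calculated in \cite{lachal}.

To find the exit velocity, imagine that the disorder continues beyond the edge. Then $r$ is the remaining length of the last flight. The density $p(u)$ at the right edge must thus satisfy $\int p(u)g_u(r)du=P_\xi(r)$. With $\sigma=1/r$ this is
\begin{equation}
\int_0^\infty p(u)u^{3/4}e^{-\sigma u}du=\frac{\Gamma(\frac34)\sin(3\pi/8)}{\pi}\,
\frac{(1-\xi^2)^{3/8}}{(1+2\sigma)^{3/8}\,[1+(1-\xi)\sigma]} .
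\end{equation}
The right side is the transform of a convolution of a Gamma density with an exponential. At times $t\gg X_D/v_*$ we have $x=vt$, and inversion gives the density for $x>0$:
\begin{equation}
\begin{aligned}
\rho^{LD}(x,t)&=\frac1{v_*t}\,\mathcal P_\xi\Big(\frac{x}{v_*t}\Big),\\
\mathcal P_\xi(z)&=\frac{8\Gamma(\frac34)\sin(3\pi/8)}{2^{3/8}\pi\,\Gamma(\frac38)}\,
\frac{(1+\xi)^{3/8}}{(1-\xi)^{5/8}}\;z\int_0^{z^8}\frac{ds}{s^{5/8}}\exp\Big[-\frac s2-\frac{z^8-s}{1-\xi}\Big].
\end{aligned}
\label{eq:rho}
\end{equation}
For $x<0$ one replaces $(x,\xi)$ by $(-x,-\xi)$. The two tails have total weight one, so the fraction of particles that leave at bounded speed tends to zero. For central release $\mathcal P_0\simeq2.50\,z^4$ at small $z$. The density peaks at $z\approx0.94$ and then falls as $z^{-4}e^{-z^8/2}$. The rise with distance found in \cite{wulf16} thus becomes a universal power law for long domains.

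For the conversion time and the current we need the Green function $G$ of the stable process on $(-1,1)$. By Eq.\,(\ref{eq:Lambda}) its generator has the symbol $-c_0|k|^{3/4}$, with $c_0=2\Gamma(\frac14)\sin(\pi/8)$. Put $\nu=7/8$, and let $C_n^\nu$ be the Gegenbauer polynomials. On the interval, the operator $|k|^{3/4}$ maps $(1-y^2)_+^{3/8}C_n^\nu$ to $\Gamma(n+2\nu)C_n^\nu/n!$ \cite{acosta}. Consequently
\begin{equation}
G(\xi,y)=\frac{2\pi}{c_0}\sum_{n\ge0}(n+\nu)e_n(\xi)e_n(y),\qquad
e_n=\frac{2^{\nu-1}n!\,\Gamma(\nu)}{\pi\,\Gamma(n+2\nu)}(1-y^2)_+^{3/8}C_n^\nu(y).
\label{eq:G}
\end{equation}
The function $e_n$ has the Fourier transform $i^nk^{-\nu}J_{n+\nu}(k)$, and Rodrigues' formula gives
\begin{equation}
I_n(\mu)\equiv\int_{-1}^1\frac{e_n(y)\,dy}{(1-y)^\mu}
=\frac{2^{\nu-\mu}\,\Gamma(\frac{11}8-\mu)\,\Gamma(n+\mu)}{\sqrt\pi\,\Gamma(\mu)\,\Gamma(n+\frac{11}4-\mu)} .
\end{equation}
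The time that steps spend within a distance $r$ on one side of their origin equals the phase space volume they occupy. In the normalization of Eq.\,(\ref{eq:Lambda}) it is $8\Gamma(\frac34)\int dz\int_0^rg_{z^8}(\ell)\,d\ell=8\Gamma(\frac78)r^{1/8}$. We put $r=1\mp y$ and integrate against $G(0,y)$. The mean conversion time for central release is then
\begin{equation}
\bar\tau=\frac{X_D}{v_*}\,\frac{32\pi\Gamma(\frac78)}{c_0}\sum_{n\ \rm even}(n+\nu)e_n(0)I_n(-\tfrac18)\approx6.75\,\frac{X_D}{v_*}\propto X_D^{7/8}.
\end{equation}

The density simulation of \cite{wulf16} is not yet in this regime. With the area of its Gaussians it has $v_*\approx7.9$, only a little above the edge of the chaotic layer, and half of its converted particles are in islands. Equation (\ref{eq:rho}) gives a mean speed $0.87v_*\approx6.9$, close to the $6.51$ reported for the invariant curves. But $\bar\tau\approx8\times10^3\,T$ is an order of magnitude shorter than the inverse of the rate fitted there.

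\section{Transport for global and local disorder.}
\label{S4}

For global disorder, integrate the density over position and take its Laplace transform in time. By the argument leading to Eq.\,(\ref{eq:f}), the result is proportional to $\varphi(v)$ at $k=0$. Up to $O(V^{-6})$ this function is even about $v_s$, and its width is $V=s^{-1/7}$. The slow particles and the error in Eq.\,(\ref{eq:main}) contribute $o(V)$ to its integral and to its first moment. Velocities therefore spread as $t^{1/7}$, while the time averaged current is
\begin{equation}
J^{GD}=\lim_{s\to0}\frac{\int v\varphi\,dv}{\int\varphi\,dv}=v_s .
\label{eq:JGD}
\end{equation}

For local disorder the current is the mean exit velocity. Put $R=\Gamma(\frac34)/\Gamma(\frac58)$ and define the odd, continuous function
\begin{equation}
j(y)=\begin{cases}R\int_0^\infty r^{1/8}[P_y(r)-P_{-y}(r)]\,dr,&|y|<1,\\[2pt]
R\,\mathrm{sgn}(y)\,(|y|-1)^{1/8},&|y|\ge1.\end{cases}
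\end{equation}
We will show that
\begin{equation}
J^{LD}=v_*\,j(\xi)+\mathcal C(\xi)\,v_s+o(1),\qquad \mathcal C(0)\approx3.67,
\label{eq:JLD}
\end{equation}
where the function $\mathcal C$ does not depend on any parameter of the system.

We first express the exit velocity through the overshoot $r$. The power $r^{1/8}$ is proportional to $\int(1-e^{-kr})k^{-9/8}dk$. By Eq.\,(\ref{eq:main}) and (ii), its mean can therefore be calculated for the diffusion with an error $o(1/v_*)$. There $r=\ell_0+\epsilon\tau_0$, where $(\ell_0,\tau_0)$ belongs to the unshifted diffusion started at $v-\epsilon$. Equation (\ref{eq:g}) gives $R\,\E\ell_0^{1/8}=v-\epsilon$. At the right and left edges we thus have
\begin{equation}
v=\pm R\,\E_vr^{1/8}+\epsilon\,\mathcal C_1+o(1/v_*),\qquad \mathcal C_1=1-\frac R8\,\E\big[\tau_0\ell_0^{-7/8}\big].
\label{eq:vr}
\end{equation}
Here $\tau_0=\int u^{-1/8}dy$. The transition density of $u$ over a distance $y$, with absorption at zero, is \cite{borodin}
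\begin{equation}
\frac{e^{-(u+u')/y}}{y}\sum_{n\ge0}\frac{(u/y)^{n+3/4}\,(u'/y)^n}{n!\,\Gamma(n+\frac74)} .
\end{equation}
Multiply it by $u'^{-1/8}g_{u'}(\ell_0-y)\,\ell_0^{-7/8}$ and integrate over $u'$, $\ell_0$ and $y/\ell_0$. These are Gamma and Beta integrals, and the starting value $u$ drops out:
\begin{equation}
\mathcal C_1=1-\frac5{64}\sum_{n\ge0}\frac{\Gamma(n+\frac{13}8)\,\Gamma(n+\frac78)}{n!\,(n+\frac34)\,\Gamma(n+\frac52)}\approx0.875 .
\end{equation}
Exits at bounded speed, for which Eq.\,(\ref{eq:vr}) fails, have vanishing probability. If such a particle returns, it does so at the edge, where $v_*j$ is bounded, so it does not affect the limit.

It remains to average $j$ over the end point $y_e$ of the last step. Let $G_D$ be the Green function of the walk. Summing the mean increments of $j$ over all steps gives the identity
\begin{equation}
\E j(y_e)-j(\xi)=\int G_D(\xi,dy)\int_0^\infty\big[\Lambda_+(\ell)j'(y+\ell)-\Lambda_-(\ell)j'(y-\ell)\big]d\ell .
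\end{equation}
The leading term of Eq.\,(\ref{eq:Lambda}) contributes nothing, because $j$ is by construction harmonic for the stable process. Since $j'=O(|1-|y||^{-7/8})$, the rest of the inner integral is $O((1-|y|)^{-3/4}/v_*)$. This is $O(1/v_*)$ times the rate of exit from $y$. A thin layer at the edges therefore contributes $O(1/v_*)$ times the small probability that the last step starts in it. Elsewhere we can use Eq.\,(\ref{eq:Lambda}) and the weak convergence of $G_D$ to $G$. This establishes Eq.\,(\ref{eq:JLD}) with
\begin{equation}
\mathcal C(\xi)=\mathcal C_1+\beta\int_{-1}^1dy\,G(\xi,y)\int_{-\infty}^{\infty}\frac{j'(y')\,dy'}{|y-y'|^{7/8}} .
\label{eq:C}
\end{equation}

We split the inner integral at $|y'|=1$. The outer part is a Beta integral, proportional to the exit rate $(1-y)^{-3/4}+(1+y)^{-3/4}$. This rate integrates to one against $G$, so the outer part contributes
\begin{equation}
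\mathcal C_2=\beta R\,\Gamma(\tfrac98)\Gamma(\tfrac34)/\Gamma(\tfrac78)\approx0.855 .
\end{equation}
In the same way, the stable generator maps the outer part of $j$ to $\Gamma(\frac98)[(1-y)^{-5/8}-(1+y)^{-5/8}]$. The inner part of $j$ is $G$ applied to this function. By Eq.\,(\ref{eq:G}), its contribution at $\xi=0$ is
\begin{equation}
\mathcal C_3=2\beta\,\Gamma(\tfrac98)\Big(\frac{2\pi}{c_0}\Big)^2\sum_{n\ \rm even}\ \sum_{m\ \rm odd}(n+\nu)(m+\nu)\,e_n(0)\,I_m(\tfrac58)\,B_{nm},
\end{equation}
where $B_{nm}=\iint e_n(y)|y-y'|^{-7/8}e_m'(y')\,dy\,dy'$. In Fourier space this is the Weber--Schafheitlin integral of $k^{-7/8}J_{n+\nu}J_{m+\nu}$ \cite{watson}, which gives
\begin{equation}
B_{nm}=\frac{(-1)^{(m-n-1)/2}\,2^{-7/8}\,\Gamma(\frac{n+m}2+\frac{15}{16})}
{\sin(\frac\pi{16})\,\Gamma(\frac{n+m}2+\frac{29}{16})\,\Gamma(\frac{m-n}2+\frac{15}{16})\,\Gamma(\frac{n-m}2+\frac{15}{16})} .
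\end{equation}
The terms of each sum over $m$ decay as $m^{-9/4}$. For $n=0,2,4,6,8$ the contributions to $\mathcal C_3$ are $1.875$, $0.171$, $-0.201$, $0.175$ and $-0.149$. Euler summation of the alternating series gives $\mathcal C_3\approx1.94$. Hence $\mathcal C(0)=\mathcal C_1+\mathcal C_2+\mathcal C_3\approx3.67$.

Equation (\ref{eq:JLD}) has two consequences. Since $j(\xi)>0$ for $0<\xi<1$, an off-center release produces a current that grows as $X_D^{1/8}$, even for symmetric driving. For central release this term vanishes, and the current saturates at a value fixed by the driving law alone. The enhancement over global disorder is then the pure number $\mathcal C(0)$.

For the biharmonic law $d=A_1\sin\omega t+A_2\sin(2\omega t+\phi)$, Eq.\,(\ref{eq:par}) gives
\begin{equation}
v_s=\frac{3\omega A_1^2A_2\cos\phi}{A_1^2+16A_2^2}.
\end{equation}
It vanishes at $\phi=\pm\pi/2$, where this driving is symmetric under time reversal. The transport simulation of \cite{wulf16} uses a ten times longer domain, with $v_*\approx13$, and a release at $|\xi|\le0.02$. Its driving parameters are $A_1=1$, $A_2=0.5$, $\omega=3$ and $\phi=-7\pi/4$. We obtain
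\begin{equation}
J^{GD}\approx0.64,\qquad J^{LD}\approx2.3 .
\end{equation}
That simulation found $J^{LD}\approx2.5$, and a value of $J^{GD}$ close to the clean current of $0.8$. Nothing has been fitted. We have not bounded the corrections at this value of $v_*$, so the closeness of the agreement may be partly accidental.

\section{Conclusions.}
\label{S5}

We have calculated the conversion of slow particles into ballistic ones in a long disordered domain directly from the Hamiltonian. For nonoverlapping impurities of any strength, the flight law (\ref{eq:main}) and the conversion formulas (\ref{eq:f})--(\ref{eq:flux}) hold without assumptions on the chaotic motion. They show that conversion is dominated by invariant curves at velocities of order $X_D^{1/8}$.

If successive steps are independent, the late density is given by Eq.\,(\ref{eq:rho}), the conversion time grows as $X_D^{7/8}$, and the currents are given by Eqs.\,(\ref{eq:JGD}) and (\ref{eq:JLD}). Deriving this independence from the deterministic dynamics remains open. The most direct test of it is the prediction that the current for central release, $3.67\av{\dot d\,\ddot d^{\,2}}/\av{\ddot d^{\,2}}$, is unchanged when the lattice depth or the height, shape or concentration of the impurities is varied.

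\begin{thebibliography}{99}
\bibitem{flach} S. Flach, O. Yevtushenko, and Y. Zolotaryuk, Phys. Rev. Lett. \textbf{84}, 2358 (2000).
\bibitem{denisov} S. Denisov, S. Flach, and P. H\"anggi, Phys. Rep. \textbf{538}, 77 (2014).
\bibitem{schanz} H. Schanz, M.-F. Otto, R. Ketzmerick, and T. Dittrich, Phys. Rev. Lett. \textbf{87}, 070601 (2001).
\bibitem{wulf14} T. Wulf, B. Liebchen, and P. Schmelcher, Phys. Rev. Lett. \textbf{112}, 034101 (2014).
\bibitem{wulf16} T. Wulf, A. Okupnik, and P. Schmelcher, \textit{Diffusion and transport in locally disordered driven lattices}, arXiv:1604.02991 (2016).
\bibitem{golubovic} L. Golubovi\'c, S. Feng, and F.-A. Zeng, Phys. Rev. Lett. \textbf{67}, 2115 (1991).
\bibitem{aguer} B. Aguer, S. De Bi\`evre, P. Lafitte, and P. E. Parris, J. Stat. Phys. \textbf{138}, 780 (2010).
\bibitem{dolgopyat} D. Dolgopyat and L. Koralov, Nonlinearity \textbf{22}, 187 (2009).
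\bibitem{soret} E. Soret and S. De Bi\`evre, arXiv:1409.2098 (2014).
\bibitem{castejon} O. Castej\'on, M. Guardia, and V. Kaloshin, arXiv:1705.09571 (2017).
\bibitem{psv} G. C. Papanicolaou, D. Stroock, and S. R. S. Varadhan, \textit{Martingale approach to some limit theorems}, Duke Univ. Math. Ser. III (1977).
\bibitem{ll} A. J. Lichtenberg and M. A. Lieberman, \textit{Regular and Chaotic Dynamics} (Springer, 1992).
\bibitem{feller} W. Feller, \textit{An Introduction to Probability Theory and Its Applications}, Vol. II (Wiley, 1971), Sec. XVI.3.
\bibitem{levi} M. Levi, Ergodic Theory Dynam. Systems \textbf{10}, 777 (1990).
\bibitem{watson} G. N. Watson, \textit{A Treatise on the Theory of Bessel Functions} (Cambridge University Press, 1944), Chap. XIII.
\bibitem{skorokhod} A. V. Skorokhod, Theory Probab. Appl. \textbf{2}, 138 (1957).
\bibitem{bgr} R. M. Blumenthal, R. K. Getoor, and D. B. Ray, Trans. Amer. Math. Soc. \textbf{99}, 540 (1961).
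\bibitem{molchanov} S. A. Molchanov and E. Ostrovskii, Theory Probab. Appl. \textbf{14}, 128 (1969).
\bibitem{lachal} A. Lachal, J. Theoret. Probab. \textbf{13}, 733 (2000).
\bibitem{acosta} G. Acosta, J. P. Borthagaray, O. Bruno, and M. Maas, Math. Comp. \textbf{87}, 1821 (2018).
\bibitem{borodin} A. N. Borodin and P. Salminen, \textit{Handbook of Brownian Motion} (Birkh\"auser, 2002).
\end{thebibliography}

\end{document}
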